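\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*),leftmargin=2.3em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}

\title[Persistent Fibres of Minimal Flows]
{Persistent Fibres of Minimal Flows and the Complexity of Their Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

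\begin{document}

\begin{abstract}
We determine the complexity of classifying the free minimal Cantor flows of an arbitrary countably infinite group. The factor relation is a complete analytic quasi-order, and conjugacy is Borel complete. In particular, weak conjugacy, the relation of being factors of each other, is a complete analytic equivalence relation. Thus, already for minimal homeomorphisms of the Cantor set, it cannot be classified by the orbits of any Polish group action. We also show that, for every noncompact locally compact Polish group, conjugacy of free minimal flows on compact metrizable spaces is a complete orbit equivalence relation. The proofs store a graph or a compactum in fibres which persist in an inverse limit, and compare the resulting flows by permutation twists.
\end{abstract}

\maketitle

\section{Introduction}

Minimal flows are the irreducible objects of topological dynamics. They are compared by factor maps, which give two natural notions of equivalence. Two flows are conjugate if there is an invertible factor map between them, and weakly conjugate if each is a factor of the other. The second notion is the topological counterpart of weak isomorphism in ergodic theory. An endomorphism of a minimal flow need not be invertible \cite{PW}, so the two notions have to be studied separately.

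Borel reducibility measures the difficulty of such classification problems \cite{FS,G}. Three benchmarks are relevant here. Isomorphism of countable graphs is the largest relation classifiable by countable structures \cite{FS}. Homeomorphism of compact metrizable spaces is the largest relation classifiable by the orbits of a Polish group action \cite{Zi}. Bi-embeddability of countable graphs is the largest of all analytic equivalence relations \cite{LR}, and is strictly more complicated than the other two \cite{KL}.

For a single homeomorphism, conjugacy is now well understood. Camerlo and Gao proved that conjugacy of Cantor systems is Borel complete \cite{CG}. The minimal case was the subject of questions of Gao and Foreman and of a conjecture of Sabok; see \cite{B,D1,D2}. Lower bounds were found by Kaya \cite{Ka} and by Li and Peng \cite{LP}, and Deka, Garc\'ia-Ramos, Kasprzak, Kunde and Kwietniak proved that conjugacy of Cantor minimal systems is not Borel \cite{DGKKK}. Very recently, Dai, Deng, Shi, Wu and Yang showed that conjugacy of minimal homeomorphisms is Borel complete on the Cantor set \cite{D1}, and is a complete orbit equivalence relation on general compact metrizable spaces \cite{D2}.

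These results leave two problems. The first is the complexity of the factor relation and of weak conjugacy, which to our knowledge has not been determined even for $\mathbb Z$. The second is the complexity of conjugacy for other acting groups. One cannot assume that the answer is independent of the group. For subshifts it is not: their conjugacy relation is hyperfinite over locally finite groups, and is a universal countable Borel equivalence relation over all other countable groups \cite{GJS}. Moreover, a general group need have neither finite quotients nor elements of infinite order, and translation by a noncentral element is not an automorphism of a free flow.

We settle both problems, the second for all locally compact Polish groups. Our starting point is Cui's construction of nonconjugate Cartan subalgebras in a simple AD algebra \cite[Section~5]{C}. Their spectra are inverse limits in which each bonding map is a homeomorphism on the old components and collapses the new ones to points. The new components become small and dense, as simplicity requires. The old ones persist, and an isomorphism can be tested on them. In this way a permutation twist made at a finite stage remains visible in the limit. We build minimal flows with persistent fibres of the same kind and test factor maps on those fibres.

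\begin{maintheorem}[See Theorem~\ref{graphs} and Corollary~\ref{cantor}]\label{A}
Let $\Gamma$ be a countably infinite group. There is a Borel assignment $H\mapsto X_H$ of free minimal Cantor $\Gamma$-flows to graphs on $\N$ such that
\begin{align*}
X_{H'}\text{ is a factor of }X_H
&\iff \text{there is an injective homomorphism }H'\to H,\\
X_{H'}\text{ is conjugate to }X_H
&\iff H'\cong H.
\end{align*}
All the flows $X_H$ can be chosen to extend a prescribed minimal metrizable $\Gamma$-flow.
\end{maintheorem}

This gives the exact complexity of all three relations on the Cantor set.

\begin{maintheorem}[See Corollaries~\ref{cantor} and~\ref{oneclass}]\label{B}
For the free minimal Cantor flows of any countably infinite group, the factor relation is a complete analytic quasi-order and weak conjugacy is a complete analytic equivalence relation. Conjugacy is Borel complete, even within a single weak conjugacy class.
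\end{maintheorem}

Completeness here refers to Borel reducibility of relations. It is stronger than being complete analytic as a set of pairs, which is the property of conjugacy proved in \cite{DGKKK}. For example, it implies that weak conjugacy of Cantor minimal systems is not Borel reducible to isomorphism of separable $\mathrm C^*$-algebras. Our last result concerns arbitrary compact metrizable phase spaces.

\begin{maintheorem}[See Corollary~\ref{discrete} and Theorem~\ref{lc}]\label{Cc}
Let $G$ be a locally compact Polish group. Conjugacy of free minimal metrizable $G$-flows is a complete orbit equivalence relation if and only if $G$ is not compact.
\end{maintheorem}

For $\mathbb Z$, Borel completeness of conjugacy and Theorem~\ref{Cc} are the results of \cite{D1} and \cite{D2}. The latter paper is the closest to ours in method. It encodes a compactum in connected components, realizes finite permutations as symmetries of a fixed Cantor minimal system, and extends them to the closure of a graph. Section~\ref{countable} has the same outline, with weights on a tree in place of measure-preserving homeomorphisms. The coding of graph isomorphisms by elements of $\prod_n\Sym(n)$ is due to Laskowski and Ulrich \cite{LU}. Inserting fibres into a minimal flow goes back to Floyd \cite{F} and Williams \cite{W}. Minimal flows of arbitrary countable groups with prescribed compact groups of automorphisms were constructed in \cite{GTWZ}. We need further control of such flows, and obtain it by combining generalized Morse sequences \cite{Ke} with finite subrelations of the kind used for generic hyperfiniteness \cite{SWW}. The main new step is Proposition~\ref{recover}, which controls all factor maps between our flows, invertible or not, for every countably infinite acting group.

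Section~\ref{prelim} fixes notation and states the results we use. Section~\ref{twisted} constructs the flows with persistent fibres. Section~\ref{cantorsec} proves Theorems~\ref{A} and~\ref{B}, and Section~\ref{compactsec} proves Theorem~\ref{Cc}.

\section{Preliminaries}\label{prelim}

We put $\N=\{1,2,\dots\}$ and $Q=[0,1]^{\N}$, with the metric $\sum_m2^{-m}|x_m-y_m|$. Compatible metrics are denoted by $d$. The letter $\Gamma$ stands for a countably infinite group with identity $e$. It acts on any power $L^\Gamma$ by $(sw)(\gamma)=w(\gamma s)$. For a variable $i$ in a countable set, $i\to\infty$ means that $i$ leaves every finite subset. A graph is a symmetric irreflexive subset of $\N^2$.

\begin{definition}
A $G$-flow is a nonempty compact metrizable space with a continuous action of $G$. It is minimal if all orbits are dense, and free if all stabilizers are trivial. A factor map is a continuous equivariant surjection, and a conjugacy is an injective factor map. A factor map $q$ preserves stabilizers if $gq(x)=q(x)$ implies $gx=x$.
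\end{definition}

\begin{definition}
A Cantor $\Gamma$-flow is principal if the fixed point set of each element of $\Gamma$ is open. Two points $x,x'$ of a $\Gamma$-flow are homoclinic if $d(\gamma x,\gamma x')\to0$ as $\gamma\to\infty$. The pair is nontrivial if $x\ne x'$.
\end{definition}

Free Cantor flows are principal; other principal flows occur only in Section~\ref{locally}. Continuous equivariant maps send homoclinic pairs to homoclinic pairs.

Every minimal $\Gamma$-flow $W$ is a factor of a free minimal Cantor flow. Indeed, for a continuous surjection $c\colon2^{\N}\to W$, the set of $v\in(2^{\N})^\Gamma$ with $c(v(\gamma))=\gamma c(v(e))$ for all $\gamma$ is a zero-dimensional extension of $W$. Take its product with a free zero-dimensional flow \cite{HM} and pass to a minimal subflow. An infinite minimal flow has no isolated points.

Let $G$ be a locally compact Polish group with a countable dense subgroup $\Lambda$. Every $G$-flow embeds $\Lambda$-equivariantly in $Q^\Lambda$, and a continuous $\Lambda$-equivariant map between $G$-flows is $G$-equivariant. We therefore code flows by closed subsets of $Q^\Lambda$, with the Borel structure of the Vietoris topology. Each family constructed below consists of subflows of one fixed flow, so measurability may be checked in the hyperspace of that flow. The map sending a point to its orbit closure is Borel, since the points whose orbits meet a given open set form an open set.

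\begin{definition}
A binary relation $R$ is Borel reducible to $R'$ if there is a Borel map $f$ with $xRy\iff f(x)R'f(y)$. An analytic quasi-order, or equivalence relation, is complete analytic if every analytic quasi-order, respectively equivalence relation, is Borel reducible to it. An equivalence relation is Borel complete if it is Borel bireducible with isomorphism of graphs. It is a complete orbit equivalence relation if it is Borel reducible to the orbit relation of a Borel action of a Polish group, and all such orbit relations are Borel reducible to it.
\end{definition}

\begin{theorem}[\cite{LR}]\label{LR}
Embeddability of connected acyclic graphs on $\N$ is a complete analytic quasi-order, and their bi-embeddability is a complete analytic equivalence relation.
\end{theorem}

\begin{theorem}[\cite{KV}, building on \cite{Zi}]\label{KV}
Homeomorphism of compact absolute retracts in $Q$ is a complete orbit equivalence relation.
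\end{theorem}

The only property of absolute retracts that we use is path connectedness. The following upper bounds are standard; compare \cite{CG,RZ}.

\begin{lemma}\label{upper}
The factor relation on $G$-flows is analytic, and conjugacy is Borel reducible to the orbit relation of a Polish group action. Conjugacy of Cantor $\Gamma$-flows is Borel reducible to isomorphism of graphs.
\end{lemma}

\begin{proof}
Being the graph of a factor map from $X$ to $X'$ is a Borel condition on a compact set and on $X,X'$. This gives the first assertion. Regard $Q^\Lambda$ as the face $Q^\Lambda\times\{0\}$ of the Hilbert cube $Q'=Q^\Lambda\times[0,1]$. Its closed subsets are $Z$-sets, so homeomorphisms between them extend to $Q'$. Hence sending $X$ to the family of graphs of the maps $g|_X$, $g\in\Lambda$, reduces conjugacy to an action of $\operatorname{Homeo}(Q')$. The last assertion follows from Stone duality, since isomorphism of countable structures reduces to that of graphs \cite{FS}.
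\end{proof}

\section{Twisted extensions and persistent fibres}\label{twisted}

\subsection{Minimal flows with prescribed symmetries}

We first remove homoclinic pairs. This will force factor maps to respect the fibres inserted later.

\begin{proposition}\label{nohomoclinic}
Every free minimal Cantor $\Gamma$-flow $Y$ is a factor of a free minimal Cantor flow without nontrivial homoclinic pairs.
\end{proposition}

\begin{proof}
Let $A\subseteq Y$ be clopen and put $\iota(y)=(1_A(\gamma y))_{\gamma\in\Gamma}$. Let $D\subseteq\Gamma$ be finite with $e\in D$. Say that $(y,y')$ has type $(A,D)$ if $\iota(y)$ and $\iota(y')$ differ exactly on $D$. Every nontrivial homoclinic pair has some type, and there are only countably many types.

Fix a type which occurs. Then $\iota(Y)$ is infinite, since otherwise $D$ would be invariant under right multiplication by a subgroup of finite index. Pulling back clopen subsets of $\iota(Y)$, we find pairwise disjoint nonempty clopen sets $B_n\subseteq Y$ and finite sets $F_n\subseteq\Gamma$, $n\in\N$, such that membership of $y$ in $B_n$ depends only on $\iota(y)|_{F_n}$. By minimality, each point is sent into $B_n$ by infinitely many elements of $\Gamma$. By compactness, there are pairwise disjoint finite sets
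\[
T_n\subseteq\Gamma\setminus F_n^{-1}D
\qquad\text{with}\qquad
Y=\bigcup_{t\in T_n}t^{-1}B_n.
\]
A graph of bounded degree has a finite proper colouring. Thus there is $c\colon\Gamma\to\{1,\dots,m\}$ with $c(u)\ne c(t)$ whenever $u^{-1}t\in D\setminus\{e\}$. Define a locally constant map $f\colon\bigcup_nB_n\to(\mathbb Z/2\mathbb Z)^m$ by
\[
f_j(y)=\sum_{u\in T_n,\ c(u)=j}1_A(u^{-1}y),\qquad y\in B_n.
\]
Let $(y,y')$ have type $(A,D)$. Given $n$, choose $t\in T_n$ with $ty\in B_n$. Since $F_nt\cap D=\varnothing$, also $ty'\in B_n$. For $j=c(t)$, the sums defining $f_j(ty)$ and $f_j(ty')$ differ in exactly one term, namely $u=t$. Hence $f(ty)$ and $f(ty')$ are defined and different for infinitely many $t$.

The pairs $(y,w)\in Y\times((\mathbb Z/2\mathbb Z)^m)^\Gamma$ such that $w(\gamma)=f(\gamma y)$ whenever $\gamma y\in\bigcup_nB_n$ form a zero-dimensional extension of $Y$. None of its homoclinic pairs lies over a pair of type $(A,D)$. Let $Y_1$ be a minimal subflow of the fibre product of these extensions over all types. Then homoclinic points of $Y_1$ have the same image in $Y$. Repeating the construction gives $Y\leftarrow Y_1\leftarrow Y_2\leftarrow\cdots$, and the inverse limit has the required properties.
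\end{proof}

\begin{proposition}\label{base}
Let $Y$ be a principal minimal Cantor $\Gamma$-flow, let $y_0\in Y$, and let $K$ be a countable product of finite groups. There are a minimal Cantor $\Gamma$-flow $Z$ with a commuting continuous right action of $K$, a stabilizer-preserving factor map $p\colon Z\to Y$, a continuous map $\kappa\colon Z\to K$, and a point $z_0\in Z$ such that
\[
p(zk)=p(z),\qquad \kappa(zk)=\kappa(z)k,\qquad \kappa(z_0)=1,\qquad p^{-1}(y_0)=z_0K.
\]
If $Y$ has no nontrivial homoclinic pairs, then neither has $Z$.
\end{proposition}

\begin{proof}
Choose a sequence $(k_n)$ in $K$ all of whose tails are dense, and finite sets $E_n$ increasing to $\Gamma$. We construct clopen neighbourhoods $Y=V_0\supseteq V_1\supseteq\cdots$ of $y_0$ with diameters tending to zero, retractions $t_n\colon V_{n-1}\to V_n$ which locally agree with elements of $\Gamma$, and locally constant maps $u_n\colon V_{n-1}\to K$ equal to $1$ on $V_n$. With $\rho_0=\operatorname{id}$ and $\rho_n=t_n\circ\rho_{n-1}$, we require:
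\begin{enumerate}[label=(\alph*)]
\item $\rho_n(\gamma y_0)=y_0$ for $\gamma\in E_n$;
\item each point of $V_n$ has at least two preimages under $t_n$;
\item some $s_n\in\Gamma$ satisfies $s_ny_0\in V_{n-1}$, $t_n(s_ny_0)=y_0$ and $u_n(s_ny_0)=k_n$.
\end{enumerate}
At stage $n$, choose $s_n$ with $s_ny_0\in V_{n-1}\setminus\{y_0\}$. Choose a finite set $D\subseteq\Gamma$ containing $e$ and $s_n$ such that the points $sy_0$, $s\in D$, are distinct, lie in $V_{n-1}$, and include all points of $\rho_{n-1}(E_ny_0)$. Take $V_n$ so small that the sets $sV_n$, $s\in D$, are disjoint subsets of $V_{n-1}$. Put $t_n=s^{-1}$ on $sV_n$, and extend $t_n$ to the rest of $V_{n-1}$ using minimality and compactness. Put $u_n=k_n$ on $s_nV_n$ and $u_n=1$ elsewhere.

Set
\[
b_n(y)=u_1(y)\,u_2(\rho_1y)\cdots u_n(\rho_{n-1}y),
\]
so that $b_n=1$ on $V_n$. Let $\widetilde Z$ consist of the pairs $(y,v)\in Y\times K^\Gamma$ such that, for all $n,\gamma,\gamma'$,
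\begin{equation}\label{morse}
\rho_n(\gamma y)=\rho_n(\gamma'y)
\quad\Longrightarrow\quad
b_n(\gamma y)^{-1}v(\gamma)=b_n(\gamma'y)^{-1}v(\gamma').
\end{equation}
Since $Y$ is principal, the left side is an open condition on $y$. Hence $\widetilde Z$ is closed. It is invariant under $\Gamma$ and under pointwise right multiplication of $v$ by $K$. Put $p(y,v)=y$ and $\kappa(y,v)=v(e)$. If $sy=y$, then \eqref{morse} gives $v(\gamma s)=v(\gamma)$, so $p$ preserves stabilizers.

By (a), the sequence $b_n(\gamma y_0)$ is eventually constant; call its value $v_0(\gamma)$. The element $b_n(\gamma y_0)^{-1}v_0(\gamma)$ depends only on $n$ and $\rho_n(\gamma y_0)$. Therefore $z_0=(y_0,v_0)$ lies in $\widetilde Z$. Conversely, if $(y_0,v)\in\widetilde Z$, then \eqref{morse} with $\gamma'=e$ and $n$ large gives $v(\gamma)=v_0(\gamma)v(e)$. Thus the fibre of $\widetilde Z$ over $y_0$ is $z_0K$.

Every minimal subflow of $\widetilde Z$ meets this fibre. Translating by $K$, we obtain a minimal subflow $Z$ containing $z_0$. By (c), $p(s_nz_0)\to y_0$ and $\kappa(s_nz_0)=v_0(s_n)=k_n$. Every point of $z_0K$ is therefore a cluster point of $(s_nz_0)$. Hence $z_0K\subseteq Z$, and $Zk=Z$ for all $k$ by minimality.

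Finally, suppose that $Y$ has no nontrivial homoclinic pairs. A homoclinic pair in $Z$ then has the form $(y,v),(y,v')$, and $\delta(\gamma)=v(\gamma)^{-1}v'(\gamma)$ tends to $1$ as $\gamma\to\infty$. By \eqref{morse}, $\delta(\gamma)=\delta(\gamma')$ whenever $\rho_n(\gamma y)=\rho_n(\gamma'y)$. By (b), each fibre of $\rho_n$ contains at least $2^n$ points, all in one orbit. So $\delta$ takes each of its values infinitely often, and $v=v'$.
\end{proof}

\subsection{Flows with persistent fibres}\label{fibres}

Keep the notation of Proposition~\ref{base} and put $S=z_0K$. Let $I$ be a countably infinite discrete set with a continuous left action of $K$. Its orbits are finite. Fix a partition
\begin{equation}\label{partition}
Y\setminus\{y_0\}=\bigsqcup_{i\in I}C_i
\end{equation}
into nonempty clopen subsets of $Y$. By compactness, every neighbourhood of $y_0$ contains all but finitely many $C_i$.

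Given any sequence of distinct points of $Y\setminus\{y_0\}$ converging to $y_0$, there is such a partition with exactly one of these points in each piece. To see this, choose a clopen basis $Y=N_0\supseteq N_1\supseteq\cdots$ at $y_0$ such that each $N_{m-1}\setminus N_m$ contains at least one of the points. It contains only finitely many, and can be split accordingly.

Define a locally constant map $\lambda\colon Z\setminus S\to I$ by
\[
\lambda(z)=\kappa(z)^{-1}i\qquad\text{if }p(z)\in C_i.
\]
Then $\lambda(zk)=k^{-1}\lambda(z)$, and $\lambda(z)\to\infty$ as $z$ approaches $S$. For each $i$, choose $\zeta_i\in Z$ with $p(\zeta_i)\in C_i$ and $\kappa(\zeta_i)=1$. Since $z_0$ is the only point at which $(p,\kappa)$ takes the value $(y_0,1)$, we have
\begin{equation}\label{zeta}
\lambda(\zeta_i)=i,\qquad \zeta_i\to z_0\quad(i\to\infty).
\end{equation}

\begin{definition}
A labelling is a map $\varphi\colon I\to L$ into a compact metrizable space such that $\varphi(I\setminus F)$ is dense for every finite set $F$. The flow $X_\varphi$ consists of the pairs $(z,w)\in Z\times L^\Gamma$ such that
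\begin{align}
w(\gamma)&=\varphi(\lambda(\gamma z))&&\text{whenever }\gamma z\notin S,\label{label}\\
w(\gamma)&=w(\gamma')&&\text{whenever }\gamma p(z)=\gamma'p(z).\label{germ}
\end{align}
We write $\pi\colon X_\varphi\to Z$ for the first projection.
\end{definition}

Both equations are imposed over open subsets of $Z$, so $X_\varphi$ is closed. It is clearly invariant. Condition \eqref{germ} is vacuous when $Y$ is free. In general it is compatible with \eqref{label}, because $p$ preserves stabilizers, and it implies that $p\circ\pi$ preserves stabilizers.

The fibre of $\pi$ over a point outside $\Gamma S$ is a singleton. If $\gamma z\in S$, then the coordinate $w(\gamma)$ identifies the fibre over $z$ with $L$. We call the fibres over $\Gamma S$ persistent. For $z\in S$ and $l\in L$, let $\langle z,l\rangle$ be the point over $z$ with $w(e)=l$. By compactness,
\begin{equation}\label{convergence}
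(z_m,w_m)\to\langle z,l\rangle\text{ in }X_\varphi
\quad\iff\quad z_m\to z\ \text{ and }\ w_m(e)\to l.
\end{equation}

\begin{remark}
Suppose that $Y$ is free, and enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$. Then $X_\varphi$ is the inverse limit of its projections to $Z\times L^{\{\gamma_1,\dots,\gamma_n\}}$. Each bonding map is a homeomorphism on the copies of $L$ already present, and is constant on each new copy. This is the behaviour of the variable and point-evaluation successors in \cite[Section~5.2]{C}.
\end{remark}

\begin{lemma}\label{minimal}
The flow $X_\varphi$ is minimal. If $Y$ is free, then $X_\varphi$ is free and any two points in a fibre of $\pi$ are homoclinic.
\end{lemma}

\begin{proof}
Let $M\subseteq X_\varphi$ be a subflow. Then $\pi(M)=Z$, so $M$ contains every singleton fibre. Given $k\in K$ and $l\in L$, choose $i_m\to\infty$ with $\varphi(k^{-1}i_m)\to l$. By \eqref{zeta} and \eqref{convergence}, any points of $M$ over $\zeta_{i_m}k$ converge to $\langle z_0k,l\rangle$. Thus $M$ contains $\pi^{-1}(S)$ and its translates, and $M=X_\varphi$. If $Y$ is free, then so are its extensions, and two points in a fibre differ in at most one coordinate of $w$. Such points are homoclinic.
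\end{proof}

For $g\in K$, we call $\varphi^g(i)=\varphi(gi)$ a twist of $\varphi$. Since $\lambda(zg)=g^{-1}\lambda(z)$, there is a conjugacy
\begin{equation}\label{twist}
X_\varphi\longrightarrow X_{\varphi^g},\qquad(z,w)\longmapsto(zg,w).
\end{equation}

\begin{lemma}\label{lift}
Let $\varphi\colon I\to L$ and $\varphi'\colon I\to L'$ be labellings. Suppose that $g\in K$ and a continuous map $a\colon L\to L'$ satisfy
\begin{equation}\label{close}
d\bigl(a(\varphi(gi)),\varphi'(i)\bigr)\longrightarrow0\qquad(i\to\infty).
\end{equation}
Then there is a factor map $X_\varphi\to X_{\varphi'}$ commuting with the maps to $Y$. It is a conjugacy if $a$ is injective.
\end{lemma}

\begin{proof}
By \eqref{twist}, we may assume that $g=1$. Send $(z,w)$ to $(z,w')$, where
\[
w'(\gamma)=
\begin{cases}
\varphi'(\lambda(\gamma z)),&\gamma z\notin S,\\
a(w(\gamma)),&\gamma z\in S.
\end{cases}
\]
This is an equivariant map into $X_{\varphi'}$. The coordinate $w'(e)$ is continuous off $\pi^{-1}(S)$. It is also continuous at points of $\pi^{-1}(S)$, because \eqref{close} shows that $d(w'(e),a(w(e)))\to0$ as $z$ approaches $S$. By equivariance, all coordinates are continuous. The map is onto by minimality, and is injective if $a$ is.
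\end{proof}

\section{Factor maps and conjugacy of free minimal Cantor flows}\label{cantorsec}

\subsection{Flows associated with graphs}

Fix a minimal $\Gamma$-flow $W$. By Proposition~\ref{nohomoclinic}, it has a free minimal Cantor extension $Y$ without nontrivial homoclinic pairs. Choose $y_0\in Y$ and apply Proposition~\ref{base} with $K=\prod_{n\ge1}\Sym(n)$. The resulting flow $Z$ has no nontrivial homoclinic pairs. We use an index set
\[
I=I_0\sqcup I_*\sqcup I_\infty,\qquad I_0=\{(n,b,c)\in\N^3:b,c\le n\},
\]
where $I_*$ and $I_\infty$ are countably infinite. The group $K$ acts by $g(n,b,c)=(n,g_nb,g_nc)$ on $I_0$, and trivially on $I_*\sqcup I_\infty$.

Let $\widehat L=\N^2\sqcup\{*,\infty\}$ be the one-point compactification of the discrete set $\N^2\sqcup\{*\}$. For a graph $H$, put
\[
\overline H=H\cup\{(b,b):b\in\N\},\qquad L_H=\overline H\sqcup\{*,\infty\}\subseteq\widehat L.
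\]
Define $\varphi_H\colon I\to L_H$ by
\[
\varphi_H(i)=
\begin{cases}
(b,c),&i=(n,b,c)\text{ and }(b,c)\in\overline H,\\
*,&i\in I_*,\\
\infty,&\text{otherwise}.
\end{cases}
\]
Each value is taken infinitely often, so $\varphi_H$ is a labelling. For any partition \eqref{partition}, Lemma~\ref{minimal} shows that $X_H=X_{\varphi_H}$ is a free minimal Cantor flow extending $W$.

We now choose the partition so that unwanted endomorphisms of $Z$ do not lift. For $\gamma\in\Gamma$, there is at most one factor map $\psi_\gamma\colon Z\to Z$ with $\psi_\gamma(z_0)=\gamma z_0$. When it exists, the continuous map $\chi_\gamma=\gamma^{-1}\psi_\gamma$ satisfies
\begin{equation}\label{inner}
\chi_\gamma(sz_0)=\gamma^{-1}s\gamma z_0,\qquad s\in\Gamma.
\end{equation}
Call $\gamma$ exceptional if $\psi_\gamma$ exists and $\chi_\gamma$ is not the identity on any neighbourhood of $z_0$.

\begin{lemma}\label{marker}
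The partition \eqref{partition} can be chosen so that the following hold.
\begin{enumerate}
\item For each exceptional $\gamma$, there is a sequence $\eta_m\to z_0$ such that $\eta_m,\chi_\gamma(\eta_m)\notin S$ and
\[
\lambda(\eta_m)\in I_\infty,\qquad
\lambda(\chi_\gamma(\eta_m))\in
\begin{cases}I_*,&m\text{ odd},\\ I_\infty,&m\text{ even}.\end{cases}
\]
\item None of the flows $X_H$ is a factor of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be exceptional. The open set of points moved by $\chi_\gamma$ contains points $sz_0$ arbitrarily close to $z_0$. For such $s$, the elements $e$, $s$ and $\gamma^{-1}s\gamma$ are distinct by \eqref{inner}. Since $Y$ is free, so are the points $y_0$, $p(sz_0)$ and $p(\chi_\gamma(sz_0))$. The last two tend to $y_0$ as $sz_0\to z_0$.

Enumerate the pairs $(\gamma,m)$ with $\gamma$ exceptional and $m\in\N$. Recursively choose points $\eta_{\gamma,m}$ of the above form, together with infinitely many spare points of $Y$. At each step, choose the new points sufficiently close to $z_0$ or $y_0$. We can thus arrange that $\eta_{\gamma,m}\to z_0$ as $m\to\infty$, and that the points $p(\eta_{\gamma,m})$, the points $p(\chi_\gamma(\eta_{\gamma,m}))$ and the spare points together form a sequence of distinct points of $Y\setminus\{y_0\}$ converging to $y_0$.

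Take a clopen partition of $Y\setminus\{y_0\}$ with one of these points in each piece. Assign the pieces containing the nonspare points to $I_*$ or $I_\infty$ as required by (1). Divide the spare pieces into four infinite families. Index the first by $I_0$, assign the second to $I_*$ and the third to $I_\infty$, and write the fourth as $(D_r)_{r\in\mathbb Q}$. Given $t\in\mathbb R$, assign $D_r$ to $I_*$ if $r<t$, and to $I_\infty$ otherwise. Every choice of $t$ gives (1).

Let $U_t$ be the union of the pieces assigned to $I_*$. Fix $y_1\in Y\setminus\Gamma y_0$, put $\xi_t(\gamma)=1_{U_t}(\gamma y_1)$, and let $M_t\subseteq\{0,1\}^\Gamma$ be the orbit closure of $\xi_t$. For the partition determined by $t$, the map
\[
(z,w)\longmapsto\bigl(1_{\{*\}}(w(\gamma))\bigr)_{\gamma\in\Gamma}
\]
is continuous and equivariant on $X_H$, and its image contains $\xi_t$. By minimality, $M_t$ is a factor of every $X_H$.

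Suppose that $t<t'$. Then $\xi_t\le\xi_{t'}$, and $U_{t'}\setminus U_t$ has nonempty interior. By minimality of $Y$, there is a finite $F\subseteq\Gamma$ such that the inequality is strict somewhere on each translate $Fs$. Consequently,
\[
\max_{\xi\in M_t}\sum_{\gamma\in F}\xi(\gamma)
=\max_{s\in\Gamma}\sum_{\gamma\in F}\xi_t(\gamma s)
<\max_{s\in\Gamma}\sum_{\gamma\in F}\xi_{t'}(\gamma s)
=\max_{\xi\in M_{t'}}\sum_{\gamma\in F}\xi(\gamma).
\]
Thus the sets $M_t$ are pairwise distinct. A continuous equivariant map $Z\to\{0,1\}^\Gamma$ is determined by a clopen subset of $Z$, so only countably many of them are factors of $Z$. Any other value of $t$ gives (2).
\end{proof}

For the rest of this section, we fix a partition as in Lemma~\ref{marker}.

\subsection{Recovering graph maps from persistent fibres}

The next result is a converse to Lemma~\ref{lift}.

\begin{proposition}\label{recover}
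Let $\theta\colon X_H\to X_{H'}$ be a factor map. There are $g\in K$ and a continuous map $a\colon L_H\to L_{H'}$ such that
\begin{equation}\label{graphclose}
d\bigl(a(\varphi_H(gi)),\varphi_{H'}(i)\bigr)\longrightarrow0\qquad(i\to\infty).
\end{equation}
If $\theta$ is a conjugacy, then $a$ can be chosen injective.
\end{proposition}

\begin{proof}
Write $\pi,\pi'$ for the two projections to $Z$. Points in a fibre of $\pi$ are homoclinic, and $Z$ has no nontrivial homoclinic pairs. Hence $\pi'\theta=\psi\pi$ for a factor map $\psi\colon Z\to Z$. By Lemma~\ref{marker}(2), $\theta$ is nonconstant on some fibre of $\pi$. That fibre is persistent, and so is the fibre of $\pi'$ containing its image. By equivariance,
\[
\psi(z_0k)=\gamma z_0k'
\qquad\text{for some }k,k'\in K,\ \gamma\in\Gamma.
\]

Put $\varphi(i)=\varphi_H(k^{-1}i)$ and $\varphi'(i)=\varphi_{H'}(k'^{-1}i)$. The conjugacies \eqref{twist} turn $\theta$ into a factor map $\theta_1\colon X_\varphi\to X_{\varphi'}$ covering $z\mapsto\psi(zk)k'^{-1}$. The latter map sends $z_0$ to $\gamma z_0$, so it is $\psi_\gamma$. Thus $\Theta=\gamma^{-1}\theta_1$ is a continuous map covering $\chi_\gamma$. Both $\varphi$ and $\varphi'$ are still equal to $*$ on $I_*$ and to $\infty$ on $I_\infty$.

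Suppose that $\gamma$ is exceptional, and choose $x_m\in X_\varphi$ over the points $\eta_m$ of Lemma~\ref{marker}(1). By \eqref{convergence}, $x_m\to\langle z_0,\infty\rangle$. However, the coordinate $w(e)$ of $\Theta(x_m)$ alternates between $*$ and $\infty$. This contradicts continuity. Therefore $\chi_\gamma$ is the identity near $z_0$.

Define a continuous map $a$ by $\Theta\langle z_0,l\rangle=\langle z_0,a(l)\rangle$. It is injective if $\theta$ is. Choose $x_i\in X_\varphi$ over $\zeta_i$. For all but finitely many $i$, the point $\Theta(x_i)$ also lies over $\zeta_i$, and its coordinate $w(e)$ is $\varphi'(i)$. If $i_m\to\infty$ and $\varphi(i_m)\to l$, then $x_{i_m}\to\langle z_0,l\rangle$, and hence $\varphi'(i_m)\to a(l)$. Compactness now gives $d(a(\varphi(i)),\varphi'(i))\to0$. This is \eqref{graphclose} with $g=k^{-1}k'$.
\end{proof}

\begin{theorem}\label{graphs}
The flow $X_{H'}$ is a factor of $X_H$ if and only if there is an injective graph homomorphism $H'\to H$. The two flows are conjugate if and only if $H'\cong H$.
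\end{theorem}

\begin{proof}
Since $L_{H'}$ is the one-point compactification of a discrete set, \eqref{graphclose} is equivalent to
\begin{equation}\label{modfinite}
\varphi_H^{-1}\bigl(a^{-1}(l)\bigr)=^*g\,\varphi_{H'}^{-1}(l)
\qquad\text{for every }l\in L_{H'}\setminus\{\infty\},
\end{equation}
where $=^*$ denotes equality up to a finite set.

Let $\sigma\colon H'\to H$ be an injective homomorphism. Choose $g_n\in\Sym(n)$ with $g_nb=\sigma b$ whenever $b,\sigma b\le n$. Put $a(\sigma b,\sigma c)=(b,c)$ for $(b,c)\in\overline{H'}$, put $a(*)=*$, and put $a=\infty$ elsewhere on $L_H$. The preimage of each isolated point is one isolated point, so $a$ is continuous. For fixed $b$, we have $g_nb=\sigma b$ for all large $n$, and \eqref{modfinite} follows. Lemma~\ref{lift} gives a factor map $X_H\to X_{H'}$. If $\sigma$ is an isomorphism, then $a$ is bijective and the factor map is a conjugacy.

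Conversely, given a factor map, take $a$ and $g$ from Proposition~\ref{recover}. Letting $i\to\infty$ in $I_*$ and in $I_\infty$ gives $a(*)=*$ and $a(\infty)=\infty$. Let $l=(b,c)\in\overline{H'}$, so that $a^{-1}(l)\subseteq\overline H$. For each large $n$, the right side of \eqref{modfinite} has exactly one element with first coordinate $n$, namely $(n,g_nb,g_nc)$. Each $(b',c')\in a^{-1}(l)$ contributes $(n,b',c')$ to the left side for all large $n$. It follows that $a^{-1}(l)$ is a single point, which equals $(g_nb,g_nc)$ for all large $n$.

Taking $b=c$ shows that $g_nb$ is eventually constant. Call its value $\sigma b$. The map $\sigma$ is injective, since the $g_n$ are, and
\begin{equation}\label{edge}
a^{-1}(b,c)=\{(\sigma b,\sigma c)\}\subseteq\overline H,\qquad(b,c)\in\overline{H'}.
\end{equation}
Thus $\sigma$ is an injective homomorphism $H'\to H$. If the factor map is a conjugacy, then $a$ is injective and hence maps $\overline H$ into $\overline{H'}$. By \eqref{edge}, $\sigma\times\sigma$ then maps $\overline{H'}$ onto $\overline H$. So $\sigma$ is an isomorphism.
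\end{proof}

\begin{corollary}\label{cantor}
The assignment $H\mapsto X_H$ is Borel. On the free minimal Cantor $\Gamma$-flows, the factor relation is a complete analytic quasi-order, weak conjugacy is a complete analytic equivalence relation, and conjugacy is Borel complete.
\end{corollary}

\begin{proof}
Fix $z\in Z\setminus\Gamma S$. The unique point of $X_H$ over $z$ depends continuously on $H$, as a point of the fixed flow $Z\times\widehat L^{\,\Gamma}$. Its orbit closure is $X_H$, so the assignment is Borel. An injective homomorphism between connected acyclic graphs is an embedding, since an additional edge in the image would create a cycle. Now apply Theorem~\ref{graphs}, Theorem~\ref{LR} and Lemma~\ref{upper}.
\end{proof}

\begin{corollary}\label{oneclass}
There is a weak conjugacy class of free minimal Cantor $\Gamma$-flows on which conjugacy is Borel complete.
\end{corollary}

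\begin{proof}
Let $H^+$ be the disjoint union of $H$ and a countably infinite complete graph. Every graph admits an injective homomorphism into $H^+$, so the flows $X_{H^+}$ are all weakly conjugate. Counting connected components of each isomorphism type shows that $H^+$ determines $H$ up to isomorphism.
\end{proof}

\begin{remark}
Eventual equality of real sequences is not Borel reducible to the orbit relation of any Borel action of a Polish group \cite{KL}. By Corollary~\ref{cantor}, neither is weak conjugacy. Isomorphism of separable $\mathrm C^*$-algebras is reducible to such an orbit relation \cite{E}. Hence no Borel assignment of separable $\mathrm C^*$-algebras, or of countable ordered groups, gives a complete invariant for weak conjugacy of Cantor minimal systems.
\end{remark}

\section{Conjugacy of minimal flows on compact metrizable spaces}\label{compactsec}

\subsection{Countable groups}\label{countable}

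Fix a nondegenerate continuum $J$ containing no arc, such as the pseudo-arc, with a metric bounded by $1$. Choose $j_0\in J$ and put $r(j)=d(j,j_0)$. For a nonempty path connected compact set $P\subseteq Q$, define
\[
L_P=\{(j,r(j)x):j\in J,\ x\in P\}\subseteq J\times Q,
\]
with the sum metric. Every path in $J$ is constant. The path components of $L_P$ are therefore the point $(j_0,0)$ and the sets $\{j\}\times r(j)P\cong P$, $j\ne j_0$. A homeomorphism $h\colon P\to P'$ induces a homeomorphism
\[
a_h\colon L_P\to L_{P'},\qquad a_h(j,r(j)x)=(j,r(j)h(x)).
\]

For each $n$, choose a finite set $J_n\subseteq J$ containing $j_0$ whose open $1/n$-balls cover $J$. Since $J$ is connected, there is a tree with vertex set $J_n$ whose adjacent vertices are at distance less than $2/n$. Take $j_0$ as its root. Working from the leaves to the root, choose positive integers $m_n(j)$ such that
\begin{equation}\label{weights}
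m_n(j)\ge n\sum_{j'\text{ a child of }j}m_n(j').
\end{equation}
In this section we use
\[
I_n=\{(j,b,t):j\in J_n,\ 1\le b\le n,\ 1\le t\le m_n(j)\},\quad
I=\bigsqcup_{n\ge1}I_n,\quad K=\prod_{n\ge1}\Sym(I_n).
\]
By the Kuratowski--Ryll-Nardzewski theorem, there are Borel maps $P\mapsto x_b(P)\in P$, $b\in\N$, whose values are dense in $P$. Then
\[
\varphi_P\colon I\to L_P,\qquad\varphi_P(j,b,t)=(j,r(j)x_b(P))
\]
is a labelling.

\begin{lemma}\label{matching}
For every homeomorphism $h\colon P\to P'$, there is $g\in K$ such that
\[
d\bigl(a_h(\varphi_P(gi)),\varphi_{P'}(i)\bigr)\longrightarrow0\qquad(i\to\infty).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon_n$ be the Hausdorff distance between $\{h(x_b(P)):b\le n\}$ and $\{x_c(P'):c\le n\}$. Then $\varepsilon_n\to0$. Fix $n$, and call $(b,c)$ admissible if $d(h(x_b(P)),x_c(P'))\le\varepsilon_n$. Every $b\le n$ and every $c\le n$ occurs in an admissible pair.

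We match a left copy of $I_n$ with a right copy. Treat the vertices $j\ne j_0$ in an order in which children precede parents, and let $j^+$ be the parent of $j$. Match each still unmatched left element $(j,b,t)$ with an unmatched right element $(j^+,c,t')$ such that $(b,c)$ is admissible. Likewise, match each still unmatched right element $(j,c,t)$ with an unmatched left element $(j^+,b,t')$ such that $(b,c)$ is admissible. This is always possible. Indeed, on each side there are $m_n(j^+)$ elements at $j^+$ with any given second coordinate. So far they have been used only by the children of $j^+$, which by \eqref{weights} carry at most $m_n(j^+)$ elements on each side in total.

At the end, the unmatched elements all lie at $j_0$, and there are equally many on the two sides. Match them arbitrarily. Apply $a_h\circ\varphi_P$ on the left and $\varphi_{P'}$ on the right. The pairs matched in the last step have the same image $(j_0,0)$. All other matched pairs have images at distance at most $4/n+\varepsilon_n$. Let $g_n$ send each right element to its left partner, and put $g=(g_n)$.
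\end{proof}

Let $Y$ be any principal minimal Cantor $\Gamma$-flow. Apply Proposition~\ref{base} with the present group $K$, choose any partition \eqref{partition}, and put $X_P=X_{\varphi_P}$.

\begin{proposition}\label{continua}
The assignment $P\mapsto X_P$ is Borel, and the following conditions are equivalent:
\begin{enumerate}
\item $P$ and $P'$ are homeomorphic;
\item there is a conjugacy $X_P\to X_{P'}$ commuting with the maps to $Y$;
\item some nonempty clopen subsets of $X_P$ and $X_{P'}$ are homeomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
The point of $X_P\subseteq Z\times(J\times Q)^\Gamma$ over a fixed $z\notin\Gamma S$ is a Borel function of $P$, and $X_P$ is its orbit closure. Hence the assignment is Borel. Lemmas~\ref{matching} and~\ref{lift} show that (1) implies (2), and (2) clearly implies (3).

Since $Z$ is totally disconnected, every path in $X_P$ lies in a fibre of $\pi$. Thus every path component is a point or a copy of $P$, and copies of $P$ occur. By minimality, every nonempty clopen set meets a translate of such a component, and therefore contains it. The homeomorphism type of $P$ is consequently determined by any nonempty clopen subset of $X_P$. So (3) implies (1).
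\end{proof}

\begin{corollary}\label{discrete}
For every countably infinite group $\Gamma$, conjugacy of free minimal $\Gamma$-flows is a complete orbit equivalence relation. Moreover, all orbit relations of Borel actions of Polish groups are Borel reducible to any equivalence relation on these flows which lies between conjugacy and homeomorphism of phase spaces.
\end{corollary}

\begin{proof}
Take $Y$ free and apply Proposition~\ref{continua}, Theorem~\ref{KV} and Lemma~\ref{upper}.
\end{proof}

The second assertion applies, for instance, to topological orbit equivalence and to isomorphism of the Cartan pairs $(C(X)\rtimes_r\Gamma,C(X))$.

\subsection{Locally compact groups}\label{locally}

Let $G$ be a noncompact locally compact Polish group. We transfer Proposition~\ref{continua} to $G$ by the usual method of cross-sections and induction. We include the details, since $G$ need not contain a lattice.

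\begin{definition}
Let $\Omega$ be a free minimal $G$-flow. A nonempty closed set $T\subseteq\Omega$ is a transversal if the action map $U\times T\to\Omega$ is an open embedding for some open neighbourhood $U$ of $e$. A $T$-space is a compact metrizable space $X$ with a continuous surjection $q\colon X\to T$ and a continuous map $(g,x)\mapsto g\cdot x\in X$, defined when $gq(x)\in T$, such that
\[
q(g\cdot x)=gq(x),\qquad e\cdot x=x,\qquad h\cdot(g\cdot x)=(hg)\cdot x.
\]
It is minimal if its orbits are dense.
\end{definition}

By minimality and compactness, $\Omega=CT$ for some compact set $C\subseteq G$. Suppose that $t_0$ and $g_0t_0$ lie in $T$. For $t\in T$ near $t_0$, write $g_0t=u(t)t'$ with $u(t)\in U$ and $t'\in T$, and put $g(t)=u(t)^{-1}g_0$. Then
\begin{equation}\label{holonomy}
t\mapsto g(t)\text{ is continuous},\qquad g(t_0)=g_0,\qquad g(t)t\in T.
\end{equation}
No element of $U\setminus\{e\}$ sends a point of $T$ into $T$. Hence $g(t)$ is the only element near $g_0$ which sends $t$ into $T$. Applying this also to $g_0^{-1}$, we see that $t\mapsto g(t)t$ restricts to a homeomorphism between neighbourhoods of $t_0$ and $g_0t_0$ in $T$. We call such homeomorphisms return maps.

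For a $T$-space $X$, let $\Ind X$ be the quotient of $G\times X$ by the equivalence relation $(hg,x)\sim(h,g\cdot x)$. Write $[h,x]$ for the class of $(h,x)$, and let $G$ act by left multiplication on $h$.

\begin{lemma}\label{induction}
The space $\Ind X$ is a free $G$-flow extending $\Omega$, and each set $hU\times X$ is openly embedded in it. It is minimal if $X$ is minimal.
\end{lemma}

\begin{proof}
We have $(h,x)\sim(h',x')$ exactly when $hq(x)=h'q(x')$ and $x'=(h'^{-1}h)\cdot x$. So the relation is closed, and it is trivial on $hU\times X$. Given such a pair, apply \eqref{holonomy} with $t_0=q(x)$ and $g_0=h'^{-1}h$. The map
\[
(h_1,x_1)\longmapsto\bigl(h_1\,g(q(x_1))^{-1},\ g(q(x_1))\cdot x_1\bigr)
\]
is continuous near $(h,x)$, sends $(h,x)$ to $(h',x')$, and preserves equivalence classes. Hence saturations of open sets are open, and the quotient map is open. It follows that $\Ind X$ is Hausdorff and second countable, that the action is continuous, and that $hU\times X$ is openly embedded. The space is compact, being the image of $C\times X$. The factor map $[h,x]\mapsto hq(x)$ onto $\Omega$ shows that the action is free. Finally, the orbit of $[h,x]$ is the image of the product of $G$ with the orbit of $x$.
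\end{proof}

\begin{lemma}\label{transversal}
Some free minimal $G$-flow has a transversal homeomorphic to the Cantor set.
\end{lemma}

\begin{proof}
By Veech's theorem \cite{V}, $G$ acts freely and continuously on a compact Hausdorff space. For each $g\ne e$, finitely many continuous functions separate $g'x$ from $x$ for all $x$ and all $g'$ near $g$. Countably many functions therefore suffice for all $g\neq e$. Their translates generate a separable unital $\mathrm C^*$-algebra, whose spectrum $\Omega_0$ is a free metrizable $G$-flow.

Let $N$ be a symmetric, relatively compact, open neighbourhood of $e$. Let $\mathcal D$ be the set of closed subsets $\Delta\subseteq G$ with $\Delta\Delta^{-1}\cap N=\{e\}$ and $\overline N\Delta=G$. It is nonempty by Zorn's lemma, and is a flow for the Fell topology and the action $\Delta\mapsto\Delta g^{-1}$. Choose an open neighbourhood $U$ of $e$ with $U^{-1}U\subseteq N$. The sets $\Delta\in\mathcal D$ meeting $U^{-1}$ form an open set. Each meets $U^{-1}$ in exactly one point, which depends continuously on $\Delta$. Hence, in a minimal subflow $\Omega$ of $\mathcal D\times\Omega_0$, the set $T=\{(\Delta,\omega)\in\Omega:e\in\Delta\}$ is a transversal.

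Choose countably many return maps, closed under inversion, which represent all germs of return maps. Choose a countable Boolean algebra $\mathcal B$ of regular open subsets of $T$ which contains a basis, and contains $\sigma(B)$ whenever $\sigma$ is a chosen return map and $B\in\mathcal B$ has closure in its domain. Let $Y$ be the Stone space of $\mathcal B$, and let $q\colon Y\to T$ send an ultrafilter to its limit. An ultrafilter over $t$ is determined by its members with closure in any given neighbourhood of $t$. Each chosen return map therefore lifts to a homeomorphism between open subsets of $Y$, and the lift over $t$ depends only on the germ at $t$. This makes $Y$ a $T$-space.

Every $G$-orbit in $\Omega$ meets $T$ in a dense set, and the clopen subset of $Y$ defined by $B\in\mathcal B$ contains $q^{-1}(B)$. Thus $Y$ is minimal. By Lemma~\ref{induction}, $Y$ is a zero-dimensional transversal of the free minimal flow $\Ind Y$. If $Y$ had an isolated point, its orbit would be open and homeomorphic to $G$. By minimality this orbit would be all of $\Ind Y$, contrary to noncompactness of $G$. So $Y$ is a Cantor set.
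\end{proof}

\begin{theorem}\label{lc}
For every noncompact locally compact Polish group $G$, conjugacy of free minimal $G$-flows is a complete orbit equivalence relation.
\end{theorem}

\begin{proof}
Let $Y$ be a Cantor transversal as in Lemma~\ref{transversal}, with neighbourhood $U$. Let $\Gamma$ be the group of homeomorphisms of $Y$ of the form $y\mapsto c(y)y$, where $c\colon Y\to G$ is continuous. Two such maps $c,c'$ coincide if $c(y)c'(y)^{-1}\in U$ for all $y$. Since $C(Y,G)$ is second countable, $\Gamma$ is countable. The fixed point set of $y\mapsto c(y)y$ is $c^{-1}(U)$, which is open. If distinct points of $Y$ lie in one $G$-orbit, a return map between disjoint clopen neighbourhoods of them extends to an involution in $\Gamma$. Thus the $\Gamma$-orbits are the intersections of the $G$-orbits with $Y$. In particular, $\Gamma$ is infinite and $Y$ is a principal minimal Cantor $\Gamma$-flow.

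Every stabilizer-preserving extension $q\colon X\to Y$ of $\Gamma$-flows is a $Y$-space. Indeed, put $g\cdot x=\gamma x$, where $\gamma\in\Gamma$ is any element with $\gamma q(x)=gq(x)$. This is well defined. It is continuous because, by the uniqueness following \eqref{holonomy}, the same $\gamma$ works for all nearby pairs $(g,x)$.

In particular, the flows $X_P$ of Proposition~\ref{continua} are minimal $Y$-spaces, and $\Ind X_P$ is a free minimal $G$-flow. All $X_P$ lie in the fixed $Y$-space $A\subseteq Z\times(J\times Q)^\Gamma$ defined by \eqref{germ} alone, and $\Ind X_P$ is the image of $C\times X_P$ in $\Ind A$. Hence $P\mapsto\Ind X_P$ is Borel. If $P\cong P'$, then Proposition~\ref{continua}(2) gives an isomorphism of $Y$-spaces, and therefore a conjugacy of the induced flows.

Conversely, let $\theta\colon\Ind X_P\to\Ind X_{P'}$ be a conjugacy. Choose $x\in X_P$ in a singleton fibre of $\pi$. It has a basis of clopen neighbourhoods pulled back from $Z$. Write $\theta[e,x]=[h,x']$. On a sufficiently small clopen neighbourhood $O$ of $x$, we have
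\[
\theta[e,\xi]=[c(\xi),\beta(\xi)]
\]
with continuous maps $c\colon O\to hU$ and $\beta\colon O\to X_{P'}$. We may assume that $c(O)c(O)^{-1}\subseteq U$, and that $U_1c(O)\subseteq hU$ for an open neighbourhood $U_1$ of $e$.

If $\beta(\xi)=\beta(\xi')$, then equivariance and injectivity of $\theta$ give $[c(\xi')c(\xi)^{-1},\xi]=[e,\xi']$, so $\xi=\xi'$. Moreover, $\beta(O)$ is open, since it is the projection to $X_{P'}$ of the open subset $\theta[U_1\times O]$ of $hU\times X_{P'}$. Thus $\beta$ is a homeomorphism from $O$ onto a clopen subset of $X_{P'}$. Proposition~\ref{continua} gives $P\cong P'$. Theorem~\ref{KV} and Lemma~\ref{upper} complete the proof.
\end{proof}

\begin{remark}
If $G$ is compact, its only free minimal flow up to conjugacy is $G$ itself. This gives the remaining implication of Theorem~\ref{Cc}.
\end{remark}

\end{document}
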